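\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\gb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\C}{\mathbb{C}}

\begin{document}

\title{Differential calculus with $d^N=0$ and curvature on a multiparameter quantum space.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For every $N\geq 2$, in every dimension and for all nonzero values of the deformation parameters, we construct a covariant associative differential algebra with $d^N=0$ $(d^{N-1}\neq 0)$ on the multiparameter quantum space. We give an explicit basis and show that, apart from finitely many values of one parameter, the algebra is the universal extension of the Wess--Zumino first order calculus. We determine its generalized cohomology, which gives a Poincar\'e lemma, and we find a quotient of finite rank with the same cohomology. The curvature $D^N$ is computed in closed form. It vanishes exactly when the ordinary field strength does.
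\end{abstract}

\section{Introduction}

Covariant differential calculi with $d^2=0$ on quantum spaces go back to Pusz and Woronowicz \cite{PW} and to Wess and Zumino \cite{WZ}. Versions with several parameters appear in \cite{SWZ,Sch,Sud}.

Kapranov \cite{Kap} and Dubois-Violette and Kerner \cite{DVK,DV} developed the theory in which $d^2=0$ is replaced by $d^N=0$. Fix a primitive $N$-th root of unity $\zeta$. In this paper a \emph{differential algebra} is a graded associative unital complex algebra with a linear map $d$ of degree one such that $d^N=0$ and
\begin{equation}\label{leib}
d(uv)=(du)v+\zeta^{|u|}u\,dv .
\end{equation}
For $N\geq3$ such an algebra involves the higher differentials $d^2x_i,\dots,d^{N-1}x_i$ of the coordinates. The difficulty is to find relations for them that do not make the algebra collapse, and then to compute in it.

On quantum planes, the constructions we know of treat $N=3$ \cite{BBK,Cel,EEHZ0,EEHZ}. El Baz, El Hassouni, Hassouni and Zakkari \cite{EEHZ} obtained an associative $GL_{p,q}(2)$ covariant algebra with $d^3=0$ under the constraint $pq=\zeta^2$, and computed its curvature. Bazunova, Borowiec and Kerner \cite{BBK} gave generators and relations for the universal algebra with $d^3=0$ without this constraint, but no basis and no cohomology. For commuting coordinates and any $N$, Abramov and Kerner \cite{AK} derived the relations forced by $d^Nf=0$. Apart from a one-dimensional example with $N=3$, they then passed to stronger cyclic relations and set all forms of degree greater than $N$ equal to zero. In that setting Kerner and Niemeyer \cite{KN} expressed the higher curvature through the field strength and its covariant derivatives. The universal envelope of \cite{DVK} has trivial generalized cohomology \cite{DV}, but it extends the universal first order calculus and not that of Wess and Zumino.

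Here we treat all $N$, all dimensions $n$ and all parameters at once. We construct a covariant differential algebra $\Omega_N$ that is free over the coordinate algebra, with a basis indexed by the words having no weakly increasing run of length $N$. It is universal unless the parameter $t$ ($t=pq$ on the plane) is a root of unity of order between $2$ and $N$. The algebra of \cite{EEHZ} is a quotient of the case $N=3$, $n=2$, $t=\zeta^2$. We compute the generalized cohomology of $\Omega_N$ for all parameters. The basis and the cohomology appear to be new even for commuting coordinates.

The main step is to regard $d$ as one more generator next to $dx_1,\dots,dx_n$. The relations then become those of an $N$-homogeneous algebra of the kind studied by Berger \cite{Ber} and by Hai, Kriegk and Lorenz \cite{HKL}.

Section 2 recalls the first order calculus, constructs $\Omega_N$ (Theorem \ref{main}) and computes its cohomology (Theorem \ref{coh}). Section 3 gives the curvature and characterizes the flat gauge fields (Theorem \ref{curv}). Appendix A proves some general formulas, and Appendix B writes out the case $N=3$ on the plane.

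\section{Differential calculus on the multiparameter quantum space.}

\subsection{Review of the quantum space and its first order calculus.}

Fix nonzero complex numbers $t$ and $q_{ij}$ $(1\leq i<j\leq n)$, and put $p_{ij}=t/q_{ij}$. The quantum space is the algebra $\cO$ generated by $x_1,\dots,x_n$ with
\begin{equation}\label{plane}
x_ix_j=q_{ij}\,x_jx_i\qquad(i<j).
\end{equation}
The monomials $x^\alpha=x_1^{\alpha_1}\cdots x_n^{\alpha_n}$, $\alpha\in\mathbb N^n$, form a basis. For $n=2$ we write $x,y,q,p$, so that $t=pq$. Let $\ell$ be the order of $t$ if $t$ is a root of unity different from $1$, and let $\ell=\infty$ otherwise. For $k\geq1$ the number $[k]=1+t^{-1}+\dots+t^{1-k}$ vanishes exactly when $\ell$ is finite and divides $k$.

Let $V$ have basis $v_1,\dots,v_n$. Define the operator $B(v_iv_j)=\sum B_{ij}^{kl}v_kv_l$ on $V\otimes V$ by
\[
B(v_iv_i)=t\,v_iv_i,\quad B(v_jv_i)=p_{ij}v_iv_j,\quad B(v_iv_j)=q_{ij}v_jv_i+(t-1)v_iv_j\quad(i<j).
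\]
This is the standard multiparameter $R$-matrix. It satisfies the braid relation and $(B-t)(B+1)=0$, and the image of $B-t$ is spanned by the relations (\ref{plane}). The Wess--Zumino calculus is the $\cO$-bimodule $\Gamma$ that is free as a left module on $dx_1,\dots,dx_n$, with
\begin{equation}\label{wz}
x_i\,dx_j=\sum_{k,l}B_{ij}^{kl}\,dx_k\,x_l ,
\end{equation}
together with the derivation $d:\cO\to\Gamma$, $x_i\mapsto dx_i$ \cite{WZ,SWZ,Sch}. For $n=2$ it is the first order calculus of \cite{EEHZ}.

Let $H$ be the bialgebra generated by elements $T_{ik}$, subject to the condition that $B$ commutes with the coaction $v_i\mapsto\sum_kT_{ik}\otimes v_k$. Inverting its quantum determinant gives the multiparameter quantum group, which is $GL_{p,q}(2)$ for the plane. A calculus is \emph{covariant} if $x_i\mapsto\sum_kT_{ik}\otimes x_k$ extends to a multiplicative coaction commuting with $d$.

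We write coefficients on the left, $df=\sum_i(\partial_if)\,dx_i$, whereas \cite{EEHZ} writes them on the right. Since $dx_i\,x_i=t^{-1}x_i\,dx_i$ and $dx_i\,x_j=p_{ij}^{-1}x_j\,dx_i$ for $i<j$, we have
\begin{equation}\label{partial}
\partial_ix^\alpha=[\alpha_i]\prod_{j>i}p_{ij}^{-\alpha_j}\;x^{\alpha-\epsilon_i},
\qquad \partial_j\partial_i=p_{ij}^{-1}\partial_i\partial_j\quad(i<j),
\end{equation}
where $\epsilon_i$ is the $i$-th unit vector. Thus $\cO$ is a module over the algebra $Z$ with generators $z_1,\dots,z_n$ and relations $z_jz_i=p_{ij}^{-1}z_iz_j$ $(i<j)$.

We shall use words in the letters $0,1,\dots,n$, with the conventions $z_0=1$ and $p_{0j}=1$. \emph{Increasing} always means weakly increasing, and $\bar w$ is the increasing rearrangement of $w$. A word used as a subscript of $x$, $z$, $v$ or of an operator denotes the corresponding product, as in $z_w=z_{w_1}\cdots z_{w_m}$. Then
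\[
z_w=c(w)\,z_{\bar w},\qquad c(w)=\prod_{k<l,\ w_k>w_l}p_{w_lw_k}^{-1}.
\]
Among words of the same length, \emph{later} refers to the lexicographic order. Every rearrangement of $w$ other than $\bar w$ is later than $\bar w$.

\subsection{Forms with constant coefficients, $d^N=0$.}

Let $\gb mk$ be the Gaussian binomial coefficient in $\zeta$. For positive integers $b_1,\dots,b_m$ put
\[
\kappa(b)=\prod_{s=1}^m\gb{b_1+\dots+b_s-1}{b_s-1}.
\]
The facts in the next lemma are known (see \cite{Kap,DVK,Abr,AD}). A proof is included in Appendix A.

\begin{lemma}\label{binom}
(i) Let $e$ be an element of degree one of a graded algebra, with $e^N=0$. Then $\delta T=eT-\zeta^{|T|}Te$ makes it a differential algebra, and $(e+a)^N=(\delta+a)^N1$ for every $a$ of degree one.

(ii) If $d$ satisfies (\ref{leib}), then $d^N$ is a derivation. If also $d^N=0$ and $a$ has degree one, then the operator $(d+a)^N$ is left multiplication by
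\begin{equation}\label{Ra}
R_a=(d+a)^N1=\sum_{m=1}^N\ \sum_{b_1+\dots+b_m=N}\kappa(b)\,(d^{b_1-1}a)\cdots(d^{b_m-1}a),
\end{equation}
and $dR_a=R_aa-aR_a$.
\end{lemma}

Let $\cF$ be the free algebra on symbols $d^bx_i$ of degree $b$, for $1\leq b\leq N-1$. Extend $d$ to $\cF$ by (\ref{leib}), with $d^Nx_i=0$. By Lemma \ref{binom}(ii), $\cF$ is a differential algebra. For a word $w=i_1\cdots i_m$ in the letters $1,\dots,n$, with $2\leq m\leq N$, define the $N$-form
\begin{equation}\label{theta}
\Theta_w=\sum_{b_1+\dots+b_m=N}\kappa(b)\;d^{b_1}x_{i_1}\cdots d^{b_m}x_{i_m}.
\end{equation}
For each increasing word $u$ of this kind put
\begin{equation}\label{rho}
\rho_u=\sum_{\bar w=u}c(w)\,\Theta_w .
\end{equation}
For commuting coordinates the $\rho_u$ are, up to scalars, the expressions found in \cite{AK}.

Let $y_1,\dots,y_n$ be elements of any algebra $E$. Lemma \ref{binom}(ii), applied to $a=\sum y_i\otimes dx_i$ in $E\otimes\cF$, gives the operator identity
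\begin{equation}\label{key}
\Big(1\otimes d+\sum_{i=1}^ny_i\otimes dx_i\Big)^N=\sum_wy_w\otimes\Theta_w .
\end{equation}
If the $y_i$ satisfy the relations of $Z$, the right side equals $\sum_uy_u\otimes\rho_u$.

Take $y_i=z_i$. The $z_u$ are linearly independent, so $dR_a=R_aa-aR_a$ shows that the two-sided ideal generated by the $\rho_u$ is stable under $d$. Hence
\[
\Lambda=\cF/(\rho_u)
\]
is a differential algebra.

Let $\xi_0$ act on $\Lambda$ as $d$, and let $\xi_i$ act as left multiplication by $dx_i$. For a word $w$ in $0,\dots,n$ put $\omega_w=\xi_w1$. For example, $\omega_{0102}=d(dx_1\,d^2x_2)$. Call $w$ \emph{admissible} if it does not end in $0$ and no $N$ consecutive letters of $w$ form an increasing word. The empty word is admissible.

\begin{proposition}\label{basis}
The forms $\omega_w$ with $w$ admissible are a basis of $\Lambda$. If $w$ is not admissible, then $\omega_w$ is a linear combination of forms $\omega_{w'}$ in which $w'$ is an admissible and later rearrangement of $w$. The coefficients are Laurent polynomials in the $p_{ij}$.
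\end{proposition}

\begin{proof}
For an increasing word $u$ in $0,\dots,n$, consider the noncommutative polynomial $r_u=\sum_{\bar w=u}c(w)\xi_w$. Let $\cC$ be the algebra with generators $\xi_0,\dots,\xi_n$ and relations $r_u=0$ for all $u$ of length $N$. These relations say exactly that
\begin{equation}\label{C}
\Big(\sum_{i=0}^nz_i\otimes\xi_i\Big)^N=0\quad\hbox{in }Z\otimes\cC .
\end{equation}
In particular $\xi_0^N=0$. (Bases of algebras of this type are studied in \cite{Ber,HKL}. We give a direct argument, valid for all parameters.)

Use $r_u=0$ to rewrite $\xi_u$ as a combination of later words. We apply the diamond lemma \cite{Berg}, with later words counted as smaller. An ambiguity consists of two overlapping increasing words of length $N$, so it is itself an increasing word $u$ of some length $L$ with $N<L<2N$. Fix $k$ with $0\leq k\leq L-N$. For any words $g,w,h$ we have $c(gwh)=c(w)c(g\bar wh)$, and therefore
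\[
r_u=\sum c(gu'h)\;\xi_g\,r_{u'}\,\xi_h .
\]
The sum runs over all rearrangements $gu'h$ of $u$ in which $g$ has length $k$ and $u'$ is increasing of length $N$. The term with $gu'h=u$ has coefficient $1$, and in every other term $gu'h$ is later than $u$. Subtract the identities for $k=0$ and $k=L-N$. This expresses the difference of the two reductions of $\xi_u$ through elements $\xi_gr_{u'}\xi_h$ with $gu'h$ later than $u$. So every ambiguity is resolvable relative to the order. Hence the words without $N$ consecutive increasing letters form a basis of $\cC$.

A word ending in $0$ is rewritten into words ending in $0$. Indeed, the only increasing word of length $N$ that ends in $0$ is $0^N$, and it is rewritten to zero. Thus the admissible words form a basis of the left module $\cC/\cC\xi_0$.

It remains to identify this module with $\Lambda$. By (\ref{key}), the operators $\xi_i$ on $\Lambda$ satisfy (\ref{C}). Since $d1=0$, we get a $\cC$-module map $\cC/\cC\xi_0\to\Lambda$ sending $1$ to $1$.

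In the other direction, Lemma \ref{binom}(i) with $e=\xi_0$ makes $\cC$ a differential algebra. Define an algebra map $\iota:\cF\to\cC$ by $\iota(d^bx_i)=\delta^{b-1}\xi_i$. By (\ref{C}) and Lemma \ref{binom}(i), $R_a=0$ for $a=\sum_{i\geq1}z_i\otimes\xi_i$. The coefficient of $z_i$ in (\ref{Ra}) gives $\delta^{N-1}\xi_i=0$, so $\iota d=\delta\iota$. The other coefficients give $\iota(\rho_u)=0$. Since $\xi_0\iota(\eta)\equiv\iota(d\eta)$ modulo $\cC\xi_0$, the map $\iota$ induces a $\cC$-module map $\Lambda\to\cC/\cC\xi_0$ sending $1$ to $1$.

Both modules are generated by $1$, because multiplication by $d^bx_i$ on $\Lambda$ is the action of $\delta^{b-1}\xi_i$. So the two maps are inverse to each other. The last two assertions follow from the rewriting rule.
\end{proof}

The map $\iota$ sends the monomial $d^{b_1}x_{i_1}\cdots d^{b_m}x_{i_m}$ to $\xi_w$ plus later rearrangements, where $w=0^{b_1-1}i_1\cdots0^{b_m-1}i_m$. So the monomials for which this word is admissible form a basis as well. Their number in each degree is given in Appendix A.

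\subsection{Differential algebra on the quantum space with $d^N=0$.}

By a \emph{prolongation} we mean a differential algebra generated by elements $x_1,\dots,x_n$ of degree zero and their differentials, in which (\ref{plane}) and (\ref{wz}) hold. Differentiating (\ref{wz}) $m-1$ times, with formula (\ref{iter}) of Appendix A, shows that every prolongation satisfies
\begin{equation}\label{comm}
\begin{split}
x_i\,d^mx_j={}&\sum_{k,l}B_{ij}^{kl}\,d^mx_k\,x_l
+\sum_{b=1}^{m-1}\zeta^{m-b}\gb{m-1}{b-1}\sum_{k,l}B_{ij}^{kl}\,d^bx_k\,d^{m-b}x_l\\
&-\sum_{b=1}^{m-1}\gb{m-1}{b}\,d^bx_i\,d^{m-b}x_j .
\end{split}
\end{equation}
Define $\Omega_N$ to be the associative algebra with generators $d^bx_i$ $(0\leq b\leq N-1)$ and the following relations:
\begin{itemize}
\item the relations (\ref{plane});
\item the relations (\ref{comm}) for $1\leq m\leq N-1$;
\item the relations $\rho_u=0$.
\end{itemize}
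For $N=2$ this is the Wess--Zumino algebra of forms.

\begin{theorem}\label{main}
Let $N\geq2$ and $n\geq1$, and let $t$ and the $q_{ij}$ be any nonzero complex numbers.

(a) $\Omega_N$ is a prolongation, and multiplication $\cO\otimes\Lambda\to\Omega_N$ is bijective. Thus the $\omega_w$ with $w$ admissible form a basis of $\Omega_N$ as a left $\cO$-module. In particular $\Omega_N^0=\cO$, $\Omega_N^1=\Gamma$ and $d^{N-1}x_i\neq0$.

(b) $\Omega_N$ is covariant.

(c) Every prolongation satisfies $\rho_u=0$ for each $u$ in which every letter occurs fewer than $\ell$ times. In particular, if $\ell>N$, every prolongation is a quotient of $\Omega_N$.
\end{theorem}

\begin{proof}
We begin with (c). In any prolongation,
\[
d(f\eta)=f\,d\eta+\sum_i(\partial_if)\,dx_i\,\eta\qquad(f\in\cO,\ \eta\in\cF).
\]
So on such products $d$ acts as the operator
\begin{equation}\label{bd}
\bd=1\otimes d+\sum_i\partial_i\otimes dx_i .
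\end{equation}
By (\ref{key}), $0=d^Nf=\sum_{u'}(\partial_{u'}f)\,\rho_{u'}$. Take $f=x_u$ with $u$ as in the statement. By (\ref{partial}), only subwords $u'$ of $u$ contribute, and $\partial_ux_u$ is a nonzero scalar. Induction on the length of $u$ gives $\rho_u=0$. If $\ell>N$, this applies to every $u$. The remaining relations of $\Omega_N$ hold in every prolongation, which proves (c).

To prove (a), we realize $\Omega_N$ by operators on $M=\cO\otimes\Lambda$. On $M$ the operator (\ref{bd}) satisfies $\bd^N=0$, by (\ref{key}). By Lemma \ref{binom}(i) with $e=\bd$, the homogeneous endomorphisms of $M$ span a differential algebra, with differential $\delta$.

Let $X_i$ be left multiplication by $x_i$ on the factor $\cO$. For $\gamma\in\Gamma$ define
\[
\hat\gamma(f\otimes\eta)=\sum_kg_k\otimes dx_k\,\eta,\qquad\hbox{where }\gamma f=\sum_kg_k\,dx_k\hbox{ in }\Gamma .
\]
The map $\gamma\mapsto\hat\gamma$ is a map of $\cO$-bimodules. The identity $d(x_if)-x_i\,df=dx_i\,f$ in $\Gamma$ says that $\delta X_i=\widehat{dx_i}$. Hence the $X_i$ satisfy (\ref{plane}) and (\ref{wz}), and they generate a prolongation $\Omega'$.

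If $\ell>N$, part (c) gives $\rho_u=0$ in $\Omega'$. Now let the parameters vary. In the basis $x^\alpha\otimes\omega_w$, the matrix entries of $X_i$ and $\bd$ are Laurent polynomials in $t$ and the $q_{ij}$, by (\ref{partial}) and Proposition \ref{basis}. Each column has finitely many nonzero entries. So the matrix entries of the operator $\rho_u$ are Laurent polynomials too. They vanish outside finitely many values of $t$, and hence vanish identically. For all parameters we therefore have a surjective algebra map
\[
\pi:\Omega_N\to\Omega',\qquad d^bx_i\mapsto\delta^bX_i .
\]

Let $\Lambda_{(m)}$ be the span of the products of $m$ differentials. Since $B$ is invertible, (\ref{comm}) gives
\begin{equation}\label{move}
\Lambda_{(m)}\,x_i\subset\sum_kx_k\,\Lambda_{(m)}+\Lambda_{(m+1)}\quad\hbox{in }\Omega_N .
\end{equation}
So the multiplication map $\cO\otimes\Lambda\to\Omega_N$ is surjective.

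The subspace $1\otimes\Lambda$ of $M$ is stable under $\bd$ and $\widehat{dx_i}$, which act on it as $d$ and as multiplication by $dx_i$. It follows that $\delta^bX_i$ acts on it as multiplication by $d^bx_i$ for $b\geq1$, and so
\[
\pi(f\eta)\,(1\otimes1)=f\otimes\eta\qquad(f\in\cO,\ \eta\in\Lambda).
\]
Hence both the multiplication map and $\pi$ are bijective. The isomorphism $\pi$ gives $\Omega_N$ its differential, and (a) follows.

For (b), consider $x_i'=\sum_kT_{ik}\otimes x_k$ in the differential algebra $H\otimes\Omega_N$. Since $B$ commutes with the coaction, the $x_i'$ satisfy (\ref{plane}) and (\ref{wz}), and hence (\ref{comm}).

The kernel of $B-t$ is spanned by the tensors $v_iv_i$ and $v_iv_j+p_{ij}^{-1}v_jv_i$ $(i<j)$. Consequently the tensors $\sum_{\bar w=u}c(w)v_w$, with $u$ of length $m$, span the intersection of the kernels of $B-t$ acting on adjacent factors of $V^{\otimes m}$. This intersection is a subcomodule. By (\ref{theta}), substituting $x'$ for $x$ transforms $\Theta_w$ in the same way as the coaction transforms $v_w$. So the $x_i'$ also satisfy $\rho_u=0$. We obtain an algebra map $\Omega_N\to H\otimes\Omega_N$ that commutes with $d$. It is a coaction because it is one on the generators.
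\end{proof}

The algebra of \cite{EEHZ} is defined by rules that exchange $d^ax$ and $d^bx$ up to a scalar. The next statement shows that the last two sums in (\ref{comm}) cannot be avoided in this way for any other $N\geq3$ or any other $t$.

\begin{proposition}\label{nogo}
Let $N\geq3$. In a prolongation put $x_{(b)}=d^bx_1$. Suppose that the products $x_{(b)}x_{(a)}$ with $0\leq a\leq b<N$ are linearly independent, and that $x_{(a)}x_{(b)}$ is a scalar multiple of $x_{(b)}x_{(a)}$ whenever $a<b$. Then $N=3$ and $t=\zeta^2$.
\end{proposition}

\begin{proof}
Differentiate $x_{(0)}x_{(1)}=t\,x_{(1)}x_{(0)}$ and compare coefficients. This gives $t\zeta=1$ and $x_{(0)}x_{(2)}=t\,x_{(2)}x_{(0)}$. Differentiating the last relation gives $x_{(1)}x_{(2)}=t\zeta^2x_{(2)}x_{(1)}=\zeta x_{(2)}x_{(1)}$. Differentiate once more. The coefficient of $x_{(2)}^2$ gives $\zeta^3=1$.
\end{proof}

\subsection{Generalized cohomology and a calculus of finite rank.}

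The generalized cohomology spaces \cite{Kap,DV} of $\Omega_N$ are
\[
H^m_{(k)}=\{\omega\in\Omega_N^m:\ d^k\omega=0\}\big/d^{N-k}\Omega_N^{m-N+k},\qquad1\leq k\leq N-1 .
\]
Give every $d^bx_i$, including $x_i$, the \emph{weight} $\epsilon_i\in\mathbb N^n$. The relations are homogeneous for the weight, $d$ preserves it, and each weight space is finite dimensional.

Put $I=\bigoplus_{m>n}\cO\Lambda_{(m)}$. By (\ref{move}) it is a two-sided ideal, and it is stable under $d$ and under the coaction. So
\[
\bar\Omega_N=\Omega_N/I
\]
is a covariant prolongation in which every product of more than $n$ differentials vanishes. It is free of finite rank over $\cO$, and $d^{N-1}x_i\neq0$ in it.

On the plane, a basis of $\bar\Omega_N$ consists of $1$, the $d^bx_i$ and the products $d^bx_i\,d^{b'}x_j$ $(1\leq b,b'<N)$, except for the three products $d^{N-1}x_i\,dx_j$ with $i\leq j$. The rank is $2N(2N-3)$.

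\begin{theorem}\label{coh}
(a) If $\ell=\infty$, then $H^0_{(k)}=\C$ and $H^m_{(k)}=0$ for all $m>0$ and all $k$.

(b) If $\ell<\infty$, the part of $H^m_{(k)}$ of weight $\beta$ vanishes unless $\beta\in\ell\mathbb N^n$. If $\beta\in\ell\mathbb N^n$ has $\sigma$ nonzero entries, this part has dimension
\[
\binom{\sigma}{2r}\ \hbox{ for }m=rN,\qquad\binom{\sigma}{2r+1}\ \hbox{ for }m=(r+1)N-k\qquad(r\geq0),
\]
and it vanishes for all other $m$.

(c) For all parameters, the projection $\Omega_N\to\bar\Omega_N$ induces isomorphisms on all the spaces $H^m_{(k)}$.
\end{theorem}

Part (a) is the Poincar\'e lemma. The pattern of degrees in (b) is the one found for Hochschild (co)homology at roots of unity by Kassel and Wambst \cite{KW} and by Dubois-Violette \cite{DV}.

For the proof, recall that a finite dimensional graded $\C[d]/(d^N)$-module is a direct sum of chains $v,dv,\dots,d^{l-1}v$ with $l\leq N$, uniquely up to isomorphism. Call it \emph{free} if all the chains have length $N$. Free modules are projective and injective, and their generalized cohomology is zero. We write $X\sim Y$ if $X$ and $Y$ have the same chains of length less than $N$.

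Let $J_{2r}$ be the chain of length one in degree $rN$. Let $J_{2r+1}$ be the chain of length $N-1$ starting in degree $rN+1$. For each $k$, the space $H_{(k)}$ of either chain is one dimensional. It lies in degree $rN$ for $J_{2r}$ and in degree $(r+1)N-k$ for $J_{2r+1}$. The chain $J_{s+1}$ is the kernel of a surjection from a chain of length $N$ onto $J_s$.

For $\mu\in\mathbb N^n$, let $P(\mu)$ be the $Z$-module with basis $e_\alpha$, where $\alpha\geq\mu$ entrywise and $e_\alpha$ has weight $\alpha$, and with action
\[
z_ie_\alpha=\prod_{j>i}p_{ij}^{-\alpha_j}\,e_{\alpha-\epsilon_i}\ \hbox{ if }\alpha_i>\mu_i,\qquad z_ie_\alpha=0\ \hbox{ if }\alpha_i=\mu_i .
\]
If $\nu_i>\mu_i$ for all $i$, let $P(\mu,\nu)$ be the submodule spanned by the $e_\alpha$ with $\alpha_i<\nu_i$ for all $i$. For $S\subset\{1,\dots,n\}$, let $\mu^S$ have entries $\nu_i$ for $i\in S$ and $\mu_i$ for $i\notin S$.

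For any $Z$-module $P$, we equip $P\otimes\Lambda$ with the degree of $\Lambda$ and the differential $\bd=1\otimes d+\sum z_i\otimes dx_i$. By (\ref{key}), $\bd^N=0$.

\begin{lemma}\label{corner}
(i) The part of $P(\mu)\otimes\Lambda$ of weight $\beta$ is $J_0$ if $\beta=\mu$, and is free otherwise.

(ii) The part of $P(\mu,\nu)\otimes\Lambda$ of weight $\beta$ is $\sim J_{|S|}$ if $\beta=\mu^S$, and is free if $\beta$ is not of this form.
\end{lemma}

\begin{proof}
(i) We may assume $\beta\geq\mu$ and $m=\sum(\beta_i-\mu_i)\geq1$, since the other cases are immediate. An admissible word with at most $m$ nonzero letters has at most $(N-2)m$ zeros. To a basis vector $e_\alpha\otimes\omega_w$ of weight $\beta$ attach the word
\[
W=gw,\qquad g=0^{K}1^{\alpha_1-\mu_1}\cdots n^{\alpha_n-\mu_n},
\]
where $K$ is chosen so that $W$ has exactly $N(m+1)$ zeros. Then $K\geq N$. The words $W$ obtained in this way are rearrangements of one another, and none ends in $0$. Denote the basis vector by $(W,k)$, where $k$ is the length of $w$.

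The differential of $(W,k)$ has one term for each distinct letter $i$ of $g$. This term moves one letter $i$ from $g$ to the front of $w$, with a nonzero coefficient. If $i$ is the last letter of $g$, the whole word $W$ is unchanged. For any other $i$ it becomes later. If $iw$ is not admissible, Proposition \ref{basis} replaces it by later words. Hence, modulo basis vectors with a later word, $\bd(W,k)$ is a nonzero multiple of $(W,k+1)$ when the last $k+1$ letters of $W$ form an admissible word, and is zero otherwise.

Fix a word $W$ that occurs, and write $W=W'W''$ with $W'$ its longest increasing initial segment. Then $W'$ has length at least $N$, and $W''$ is admissible. The basis vectors with word $W$ correspond to the factorizations $W=gw$ with $g$ increasing and $w$ admissible. In such a factorization $w$ is a final segment of $W'$ followed by $W''$. No increasing run crosses from $W'$ into $W''$, so $w$ is admissible exactly when that final segment has length $0,1,\dots,N-1$.

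There are thus exactly $N$ basis vectors with word $W$, in consecutive degrees. The order on the words $W$ therefore gives a finite filtration whose quotients are chains of length $N$. An extension of free modules is free, which proves (i).

(ii) For $\mu\leq\mu'$, discarding the $e_\alpha$ with $\alpha\not\geq\mu'$ is a $Z$-module map $P(\mu)\to P(\mu')$. With alternating signs, these maps form a sequence
\[
0\to P(\mu,\nu)\to P(\mu)\to\bigoplus_{|S|=1}P(\mu^S)\to\bigoplus_{|S|=2}P(\mu^S)\to\dots\to P(\nu)\to0 .
\]
In weight $\alpha\geq\mu$, the part starting at $P(\mu)$ is the augmented cochain complex of the simplex on the set $\{i:\alpha_i\geq\nu_i\}$. It is exact unless this set is empty, that is, unless $e_\alpha\in P(\mu,\nu)$. So the whole sequence is exact.

Tensor it with $\Lambda$ and take the part of weight $\beta$. We get an exact sequence
\[
0\to X\to Y^0\to\dots\to Y^n\to0 .
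\]
By (i), every $Y^k$ is free, except that $Y^{s}\sim J_0$ when $\beta=\mu^S$ and $s=|S|$. Let $X^k$ be the kernel of $Y^k\to Y^{k+1}$, so that $X^0=X$ and $0\to X^k\to Y^k\to X^{k+1}\to0$ is exact. Starting from the right, these sequences split as long as $X^{k+1}$ is free. If all the $Y^k$ are free, then $X$ is free. Otherwise $X^s\sim J_0$. Schanuel's lemma then gives $X^{s-1}\sim J_1$, $X^{s-2}\sim J_2$, and finally $X\sim J_s$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{coh}]
By Theorem \ref{main}, $(\Omega_N,d)=(\cO\otimes\Lambda,\bd)$. Let $e_\alpha$ be $x^\alpha$ divided by the product of all the nonzero numbers $[k]$ with $1\leq k\leq\alpha_i$, taken over all $i$.

If $\ell=\infty$, then (\ref{partial}) identifies $\cO$ with $P(0)$, and (a) follows from Lemma \ref{corner}(i).

If $\ell<\infty$, it identifies $\cO$ with the direct sum of the modules $P(\mu,\mu+(\ell,\dots,\ell))$ over $\mu\in\ell\mathbb N^n$. By Lemma \ref{corner}(ii), the part of weight $\beta$ is free unless $\beta\in\ell\mathbb N^n$. In that case it contains one chain $J_{|S|}$ for each subset $S$ of the support of $\beta$, and no other short chain. This proves (b).

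Finally, $\Lambda=P(0,(1,\dots,1))\otimes\Lambda$. By Lemma \ref{corner}(ii), its part of weight $\beta$ is free unless $\beta\in\{0,1\}^n$. So $\Lambda_{(m)}$ is free for $m>n$. Each weight space of $I$ has a finite filtration by the number of differentials. The quotients are weight spaces of $\cO\otimes\Lambda_{(m)}$, $m>n$, with differential $1\otimes d$. Hence each weight space of $I$ is free, and so is a direct summand with zero cohomology. This proves (c).
\end{proof}

\section{Covariant derivative and curvature on the quantum space.}

\subsection{The general case.}

A gauge field is a square matrix $A=\sum_iA_i\,dx_i$ of one-forms. It acts on columns of forms by $D=d+A$. By Lemma \ref{binom}(ii), $D^N$ is left multiplication by a matrix $R$ of $N$-forms, the curvature, which obeys the Bianchi identity $dR+AR-RA=0$.

For a column $\Phi$ of elements of $\cO$, define the covariant partial derivatives by
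\[
D\Phi=\sum_i(\nabla_i\Phi)\,dx_i .
\]
For a word $w$ in $1,\dots,n$ put
\[
F_w=\nabla_w-c(w)\nabla_{\bar w}.
\]
For $i<j$, the operator $F_{ji}=\nabla_j\nabla_i-p_{ij}^{-1}\nabla_i\nabla_j$ is the field strength. Every other $F_w$ is obtained from the field strength by sorting $w$. Indeed $F_{\bar w}=0$, and since $c(g\,ji\,h)=p_{ij}^{-1}c(g\,ij\,h)$,
\begin{equation}\label{sort}
F_{g\,ji\,h}=\nabla_gF_{ji}\nabla_h+p_{ij}^{-1}F_{g\,ij\,h}\qquad(i<j).
\end{equation}

\begin{theorem}\label{curv}
(a) For all $N$ and all parameters,
\begin{equation}\label{R}
R\,\Phi=D^N\Phi=\sum_{w\neq\bar w}(F_w\Phi)\,\Theta_w ,
\end{equation}
where $w$ runs over the words of lengths $2,\dots,N$ in $1,\dots,n$ that are not increasing. These $\Theta_w$ are linearly independent over $\cO$. Under a gauge transformation $A\mapsto U^{-1}AU+U^{-1}dU$, each component transforms separately, as $F_w\mapsto U^{-1}F_wU$.

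(b) $R=0$ if and only if $F_{ji}=0$ for all $i<j$, that is, if and only if $dA+A^2=0$ in the calculus with $d^2=0$. The same holds for the curvature in $\bar\Omega_N$.

(c) If $\ell=\infty$, then $R=0$ if and only if $A=-dU\,U^{-1}$ for an invertible matrix $U$ of formal power series in $x_1,\dots,x_n$.
\end{theorem}

\begin{proof}
(a) For $\eta\in\Lambda$ we have $D(\Phi\eta)=\Phi\,d\eta+\sum_i(\nabla_i\Phi)\,dx_i\,\eta$. So $D=1\otimes d+\sum\nabla_i\otimes dx_i$, and (\ref{key}) gives $D^N\Phi=\sum_w(\nabla_w\Phi)\Theta_w$. Subtracting $\sum_u(\nabla_u\Phi)\rho_u=0$ gives (\ref{R}).

Now take the $y_i$ in (\ref{key}) to be free variables and apply both sides to $1$. This shows that $\Theta_w$ is the sum of the $\omega_{w'}$ over all words $w'$ of length $N$ that do not end in $0$ and reduce to $w$ when the zeros are deleted. If $w$ is not increasing, all these $w'$ are admissible. Different words $w$ give disjoint nonempty sets of words $w'$. Independence therefore follows from Theorem \ref{main}(a).

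A gauge transformation replaces $D$ by $U^{-1}DU$. Since coefficients are written on the left, it replaces $\nabla_i$ by $U^{-1}\nabla_iU$.

(b) If all $F_{ji}$ vanish, then all $F_w$ vanish by (\ref{sort}). Conversely, $F_{ji}\Phi$ is the coefficient of $\Theta_{ji}$ in (\ref{R}). The case $N=2$ identifies this condition with $dA+A^2=0$. For $n\geq2$ the ideal $I$ removes only the terms of (\ref{R}) with $w$ of length greater than $n$, so the same argument applies to $\bar\Omega_N$. For $n=1$ the sum is empty.

(c) All the structure is graded by the weight, so it extends to formal series. If $A=-dU\,U^{-1}$, then $DU=0$. Hence $RU=D^NU=0$ and $R=0$.

Conversely, suppose that all $F_{ji}$ vanish. We construct $U=1+U_1+U_2+\cdots$, with $U_m$ homogeneous of polynomial degree $m$. Assume that $U'=1+U_1+\dots+U_m$ has been found such that no $\nabla_iU'$ has terms of degree less than $m$. This is vacuous for $m=0$. Let $g_i$ be the part of $\nabla_iU'$ of degree $m$.

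The operator $\nabla_i-\partial_i$ does not lower the degree. So the part of degree $m-1$ of the equation $F_{ji}U'=0$ reads $\partial_jg_i=p_{ij}^{-1}\partial_ig_j$. This says that $\sum g_i\,dx_i$ is closed in $\Omega_2$. By Theorem \ref{coh}(a) for $N=2$, it equals $-dU_{m+1}$ for some $U_{m+1}$ of degree $m+1$. Then no $\nabla_i(U'+U_{m+1})$ has terms of degree less than $m+1$, and the induction continues. The resulting series is invertible and satisfies $dU+AU=0$.
\end{proof}

Part (c) contrasts with Kapranov's calculus, in which a connection with vanishing $N$-curvature need not be gauge trivial, even locally \cite{Kap}.

\subsection{The two-parameter plane.}

For $n=2$ the relations (\ref{wz}) give
\[
dx\,f=f(x/t,y/p)\,dx,\qquad dy\,f=f(x/q,y/t)\,dy+(t^{-1}-1)\,y\,(\partial_xf)\,dx ,
\]
as one checks on the monomials $x^ay^b$. Hence, for $A=A_x\,dx+A_y\,dy$,
\begin{align*}
\nabla_x\Phi&=\partial_x\Phi+A_x\,\Phi(x/t,y/p)+(t^{-1}-1)A_y\,y\,\partial_x\Phi,\\
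\nabla_y\Phi&=\partial_y\Phi+A_y\,\Phi(x/q,y/t).
\end{align*}
In $\bar\Omega_N$ only the word $yx$ contributes to (\ref{R}). By (\ref{theta}) and (\ref{iter}), $\Theta_{yx}=d^{N-1}(y\,dx)$. Applying (\ref{R}) to the columns of the identity matrix, we find that for every $N$, $p$ and $q$ the curvature has a single component:
\begin{equation}\label{planeR}
R=F\;d^{N-1}(y\,dx),
\end{equation}
where
\[
F=\partial_yA_x-\frac1p\partial_xA_y+A_y\,A_x(x/q,y/t)-\frac1pA_x\,A_y(x/t,y/p)+\frac{1-t^{-1}}{p}A_y\,y\,\partial_xA_y .
\]
The last term is the counterpart of the supplementary term in the $d^2=0$ curvature of \cite{EEHZ}. For $p=q=1$, $F$ is the Yang--Mills field strength.

\section{Conclusion}

The Wess--Zumino first order calculus extends to a covariant associative calculus with $d^N=0$ for every $N$, every dimension and all parameters. The restrictions $N=3$ and $pq=\zeta^2$ come from asking for scalar exchange rules between the higher differentials, and are not imposed by associativity. The calculus $\Omega_N$ and its finite rank quotient $\bar\Omega_N$ have explicit bases and the same generalized cohomology. In both, the curvature is determined by the ordinary field strength and the covariant derivatives.

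When $\ell\leq N$, the constructions and the cohomology computation remain valid, but the universal prolongation may be larger than $\Omega_N$. We have not determined a basis of that larger algebra.

\section*{Appendix A}

We first prove Lemma \ref{binom}. Let $e$ and $a$ be elements of degree one of a graded algebra, and put $\delta T=eT-\zeta^{|T|}Te$. Direct expansion shows that $\delta$ satisfies (\ref{leib}). We have $(e+a)T=(\delta+a)T+\zeta^{|T|}Te$. Induction on $m$, using $\gb{m+1}{k}=\gb{m}{k-1}+\zeta^k\gb mk$, gives
\[
(e+a)^mT=\sum_{k=0}^m\gb mk\zeta^{(m-k)|T|}\big((\delta+a)^kT\big)\,e^{m-k}.
\]
Since $\gb Nk=0$ for $0<k<N$, the case $m=N$ reads $(e+a)^NT=(\delta+a)^NT+Te^N$. Taking first $a=0$ and then $T=1$ proves (i).

For (ii), work with operators on the algebra. Take $e=d$, and let $T$ be left multiplication by $\eta$. Then $\delta T$ is left multiplication by $d\eta$, and we obtain
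\begin{equation}\label{iter}
(d+a)^m(\eta\,\omega)=\sum_{k=0}^m\gb mk\zeta^{(m-k)|\eta|}\big((d+a)^k\eta\big)\,d^{m-k}\omega .
\end{equation}
With $m=N$ and $a=0$, this says that $d^N$ is a derivation. With $m=N$, $\eta=1$ and $d^N=0$, it gives $(d+a)^N\omega=R_a\omega$. Therefore $(d+a)R_a=(d+a)^Na=R_aa$.

Finally put $a_m=(d+a)^m1$. Formula (\ref{iter}), with $\eta=1$ and $\omega=a$, gives
\[
a_m=(d+a)^{m-1}a=\sum_{b=1}^m\gb{m-1}{b-1}a_{m-b}\,d^{b-1}a .
\]
Iterating this recursion yields (\ref{Ra}).

\medskip
We next count the basis. We claim that
\[
\sum_{m\geq0}\operatorname{rank}_{\cO}(\Omega_N^m)\,s^m=\frac{1-s}{1-s^N}\cdot\frac1{Q(s)},
\]
where
\[
Q(s)=\sum_{r\geq0}\left(\binom{n+rN}{n}s^{rN}-\binom{n+rN+1}{n}s^{rN+1}\right).
\]
The argument is the classical enumeration of words by runs \cite{GJ}. Let $G(s)$ count the words in $0,\dots,n$ without $N$ consecutive increasing letters. Each such word is, in a unique way, an admissible word followed by at most $N-1$ zeros. So it suffices to show that $QG=1$.

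The product $QG$ counts factorizations $W=gw$ in which $w$ is counted by $G$ and $g$ is increasing of length $\equiv0$ or $1$ modulo $N$, with sign $+$ or $-$ respectively. Let $W$ be nonempty, with longest increasing initial segment of length $L\geq1$. Without the congruence condition, the possible lengths of $g$ are either none or all the integers from $\max(0,L-N+1)$ to $L$. Exactly one of these integers is $\equiv0$ and exactly one is $\equiv1$, so the two contributions cancel. Hence $QG=1$.

For $n=2$ and $N=3$ the ranks begin $1,2,6,9,21$.

\section*{Appendix B}

Take $n=2$ and $N=3$, with $p$ and $q$ arbitrary and $t=pq$. Besides $xy=qyx$, the relations of $\Omega_3$ are the following.

First order:
\begin{align*}
x\,dx&=t\,dx\,x,& x\,dy&=q\,dy\,x+(t-1)\,dx\,y,\\
y\,dy&=t\,dy\,y,& y\,dx&=p\,dx\,y .
\end{align*}

Second order:
\begin{align*}
x\,d^2x&=t\,d^2x\,x+(\zeta t-1)(dx)^2,\\
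y\,d^2y&=t\,d^2y\,y+(\zeta t-1)(dy)^2,\\
y\,d^2x&=p\,d^2x\,y+\zeta p\,dx\,dy-dy\,dx,\\
x\,d^2y&=q\,d^2y\,x+(t-1)\,d^2x\,y+\zeta q\,dy\,dx+(\zeta t-\zeta-1)\,dx\,dy .
\end{align*}

Third order:
\begin{gather*}
dx\,d^2x=\zeta\,d^2x\,dx,\qquad dy\,d^2y=\zeta\,d^2y\,dy,\qquad(dx)^3=(dy)^3=0,\\
p\,(d^2x\,dy-\zeta^2dx\,d^2y)+d^2y\,dx-\zeta^2dy\,d^2x=0,\\
p^2(dx)^2dy+p\,dx\,dy\,dx+dy\,(dx)^2=0,\\
p^2dx\,(dy)^2+p\,dy\,dx\,dy+(dy)^2dx=0 .
\end{gather*}

For $t=\zeta^2$, the algebra of \cite{EEHZ} has the same first order relations. It also satisfies $dy\,dx=\zeta p\,dx\,dy$, which makes the terms quadratic in $dx,dy$ in the second order relations vanish and implies the last two cubic relations. Its rules
\[
dy\,d^2x=\zeta^2p\,d^2x\,dy,\qquad dx\,d^2y=\zeta^2q\,d^2y\,dx+\zeta^2(t-1)\,d^2x\,dy
\]
imply the mixed quadratic relation. The remaining relations above appear in \cite{EEHZ} as they stand. So that algebra is a quotient of $\Omega_3$.

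By (\ref{sort}) and (\ref{R}), the curvature in $\Omega_3$ has five independent components:
\begin{align*}
D^3\Phi={}&(F_{yx}\Phi)\,(d^2y\,dx-\zeta^2dy\,d^2x)
+(\nabla_xF_{yx}\Phi)\,dx\,dy\,dx+(F_{yx}\nabla_y\Phi)\,dy\,dx\,dy\\
&+\big((F_{yx}\nabla_x+p^{-1}\nabla_xF_{yx})\Phi\big)\,dy\,(dx)^2
+\big((\nabla_yF_{yx}+p^{-1}F_{yx}\nabla_y)\Phi\big)\,(dy)^2dx .
\end{align*}

\end{document}
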